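# Cross-diffusion with independent drifts: a short existence proof by characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Mészáros–Parker theorem on global $BV$ solutions of a one-dimensional cross-diffusion system with logarithmic pressure and independent drifts. Instead of adding viscosity, we mollify the fraction of the first species where it enters the velocities. The approximate problem then consists of one linear parabolic equation and a logistic ODE along characteristics. The $BV$ estimate is read off from the explicit solution of this ODE. The approximation is not conservative, but its defect vanishes because the mollifier is even.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $T>0$ and $Q=[0,T]\times\mathbb T$. We consider

$$
\partial_t\rho_i=\partial_x\big(\rho_i\,\partial_x(\log\sigma+V_i)\big),\qquad \sigma=\rho_1+\rho_2,\qquad i=1,2. \tag{1}
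$$

The initial data $\rho_{1,0},\rho_{2,0}$ are probability densities. Put $\sigma_0=\rho_{1,0}+\rho_{2,0}$ and $U=V_1-V_2$.

As in [1], a *weak solution* is a pair of weak-$*$ continuous curves of probability measures $\rho_1,\rho_2$ on $[0,T]$ such that $\sigma\in L^1(0,T;W^{1,1}(\mathbb T))$ and

$$
\int_{\mathbb T}\rho_{i,0}\,\varphi(0,\cdot)+\int_Q\rho_i\,\varphi_t=\int_Q\rho_i\,(\log\sigma+V_i)_x\,\varphi_x
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb T).
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$ and $TV$ for the total variation on $\mathbb T$. As usual, an integrable function belongs to $L^p(0,T;BV)$ if its spatial $BV$ norm belongs to $L^p(0,T)$.

### Known results

The main theorem of Mészáros and Parker [1, Theorem 2.2] assumes

- **(H1)** $\int_{\mathbb T}\sigma_0\log\sigma_0<\infty$;
- **(H2)** $\log(\rho_{1,0}/\rho_{2,0})\in BV(\mathbb T)$;
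- **(H3)** $V_1,V_2\in W^{2,1}(\mathbb T)$;
- **(H4)** $U\in W^{3,1}(\mathbb T)$.

It gives a weak solution with

$$
\rho_1,\rho_2\in L^2(0,T;BV)\cap L^p_{\rm loc}((0,T];BV)\qquad\text{for every }p\in[1,\infty).
$$

Elbar and Santambrogio [2] extended the existence result to fast-diffusion pressures, referring to [1] for the approximation scheme. Mészáros and Parker [3] then treated logarithmic and fast-diffusion pressures on an interval, replacing (H2) by the weaker condition (H2′) below. These three proofs use vanishing viscosity and differentiate a first-order energy in time. The smooth viscous solutions come from a gradient-flow existence theorem [5] and a regularity argument in [1], and from quasilinear parabolic theory in [3].

Skrzeczkowski [4] proved existence for all pressure exponents and bounded initial data, with no condition on the ratio. His proof combines vanishing viscosity with compensated compactness and Young measures. It does not give $BV$ regularity.

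### The result and what is new

**Theorem.** *Assume (H3), (H4) and*

- **(H2′)** *$\rho_{1,0}=r_0\sigma_0$ for some $r_0\in BV(\mathbb T)$ with $0\le r_0\le1$.*

*Then (1) has a weak solution such that $\min_{\mathbb T}\sigma(t)>0$ for almost every $t$, and*

$$
\|\rho_i(t)\|_{BV}\le Ct^{-3/4}\qquad(0<t\le T,\ i=1,2). \tag{2}
$$

*If (H1) also holds, then $\rho_1,\rho_2\in L^2(0,T;BV)$.*

If $\ell=\log(\rho_{1,0}/\rho_{2,0})$ is in $BV$, then so is $r_0=e^\ell/(1+e^\ell)$. Thus the Theorem contains [1, Theorem 2.2] in full. It also gives the endpoint $p=\infty$, and it needs (H1) only for the $L^2(0,T;BV)$ bound.

The main contribution is the proof, which involves no viscous system. The table shows what replaces each step of [1].

| Step | In [1] | Here |
|---|---|---|
| Smooth approximations | Gradient-flow theorem, Harnack inequality, $L^p$ bootstrap | One linear equation, one ODE, Schauder's fixed point theorem |
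| $BV$ bound on the ratio | Differentiated viscous equation, Kato's inequality | The explicit formula (6) |
| $L^p_{\rm loc}BV$ regularity | $W^{1,p}$ theory for Fokker–Planck equations | Duhamel's formula |
| Compactness | Aubin–Lions–Simon lemma | Arzelà–Ascoli theorem |

The price is a consistency check for the approximation, Lemma 4, which takes a few lines. We treat only the logarithmic pressure.

**Credit.** The variables $\sigma$ and $r=\rho_1/\sigma$ are standard; see for example [6]. The cancellation behind (7) is the key observation of [1], and the form of (6) is related to the inhomogeneous ratio of [3]. Mollifying a transport velocity goes back to Leray [7]. For Burgers' equation, this is known to produce weak solutions in the limit, by work of Bhat and Fetecau [8] and Norgard and Mohseni [9]. Lemma 3(b) uses Nash's idea [10] of differentiating $\int\log\sigma$.

Besides textbook analysis, we use only the following classical fact about linear equations with smooth coefficients.

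**(L)** *If $\beta\in C^\infty(Q)$ and $0<\sigma_0\in C^\infty(\mathbb T)$, then $\sigma_t=\sigma_{xx}+(\beta\sigma)_x$, $\sigma(0)=\sigma_0$, has a unique solution $\sigma\in C^\infty(Q)$. It is positive, and the map $\beta\mapsto\sigma$ is continuous in the $C^\infty(Q)$ topology.*

See [11, Chapter IV, Theorem 5.1]. Positivity follows from the maximum principle. Continuity follows by applying the estimate of that theorem to the difference of two solutions.

## 2. The approximation

Let $G_t$ be the heat kernel of $\mathbb T$, and let $0<\varepsilon<1/2$. Replace $\sigma_0,r_0,V_1,V_2$ by their convolutions with $G_\varepsilon$. The new data are smooth and satisfy $\sigma_0>0$, $\int\sigma_0=2$ and $0\le r_0\le1$. Convolution does not increase $TV(r_0)$, the norms in (H3)–(H4), or $\int\sigma_0\log\sigma_0$.

We omit the index $\varepsilon$ until Section 4. **Constants never depend on $\varepsilon$.** In particular, $V_1',V_2',U,U',U''$ are uniformly bounded in $W^{1,1}(\mathbb T)$. Recall that this space is an algebra and embeds in $C(\mathbb T)$.

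Let $\theta_\varepsilon\ge0$ be a smooth *even* function on $\mathbb R\times\mathbb T$, with integral one and support in the ball of radius $\varepsilon$ about the origin. Define

$$
Jq(z)=\int_Q\theta_\varepsilon(z-z')\,q(z')\,dz',\qquad z\in Q.
$$

The operator $J$ is symmetric on $L^2(Q)$, commutes with $\partial_x$, and preserves the bounds $0\le q\le1$. On $L^p(Q)$, $1\le p<\infty$, it is a contraction and tends strongly to the identity as $\varepsilon\to0$.

With $\bar r=Jr$ and initial data $(\sigma_0,r_0)$, the approximate system is

$$
\sigma_t=\sigma_{xx}+(\beta\sigma)_x,\qquad \beta=V_2'+\bar r\,U', \tag{3}
$$

$$
\sigma r_t=(\sigma_x+\gamma\sigma)\,r_x+r(1-r)(\sigma U')_x,\qquad \gamma=V_1'-\bar r\,U'. \tag{4}
$$

To relate it to (1), use $\beta=V_1'-(1-\bar r)U'$ to write

$$
\begin{aligned}
r\sigma_t&=r\,(\sigma_x+\sigma V_1')_x-r(1-\bar r)(\sigma U')_x+\sigma U'\,r\bar r_x,\\
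\sigma r_t&=r_x(\sigma_x+\sigma V_1')+r(1-r)(\sigma U')_x-\sigma U'\,\bar r r_x .
\end{aligned}
$$

Adding gives

$$
(r\sigma)_t=(r\sigma_x+r\sigma V_1')_x+r(\bar r-r)(\sigma U')_x+\sigma U'w,
\qquad w:=r\bar r_x-\bar r r_x. \tag{5}
$$

If $\bar r$ were equal to $r$, the last two terms would vanish, and (5) would be equation (1) for $\rho_1=r\sigma$.

**Lemma 1.** *System (3)–(4) has a smooth solution on $Q$ with $\sigma>0$, $\int\sigma(t)=2$ and $0\le r\le1$.*

*Proof.* First regard $\bar r\in C^\infty(Q)$ as given. Solve (3) using (L); the divergence form gives $\int\sigma(t)=2$. Let $X_t$ be the diffeomorphisms of $\mathbb T$ defined by

$$
\partial_tX_t=-\Big(\frac{\sigma_x}{\sigma}+\gamma\Big)(t,X_t),\qquad X_0(y)=y.
$$

Along these curves, (4) is the logistic equation $\dot r=r(1-r)(U'\sigma_x/\sigma+U'')$. Its solution is

$$
r(t,X_t(y))=\frac{r_0(y)\,e^{A(t,y)}}{1-r_0(y)+r_0(y)\,e^{A(t,y)}},
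\qquad
A(t,y)=\int_0^t\Big(U'\frac{\sigma_x}{\sigma}+U''\Big)(s,X_s(y))\,ds. \tag{6}
$$

Hence $r$ is smooth and belongs to the closed convex set $K=C(Q;[0,1])$. By (L) and continuous dependence for ODEs, the map $S:\bar r\mapsto r$ is continuous from $C^\infty(Q)$ to $K$.

The map $J:K\to C^\infty(Q)$ is continuous. Its range is bounded in every $C^k(Q)$, and so is relatively compact in $C^\infty(Q)$. By Schauder's theorem, $S\circ J:K\to K$ has a fixed point, which gives the required solution. ∎

## 3. Uniform estimates

**Lemma 2.** *For all sufficiently small $\varepsilon$, we have $\|r_x(t)\|_1+\|\bar r_x(t)\|_1\le C$ on $[0,T]$.*

*Proof.* Along a characteristic, $\frac{d}{dt}U(X_t)=-U'\sigma_x/\sigma-\gamma U'$. This eliminates $\sigma_x/\sigma$ from the exponent in (6):

$$
A(t,y)=U(y)-U(X_t(y))+\int_0^t\big(U''-V_1'U'+\bar r\,(U')^2\big)(s,X_s(y))\,ds. \tag{7}
$$

Since $0\le\bar r\le1$, we get $|A|\le C$. Composition with a diffeomorphism of $\mathbb T$ preserves total variation, so (7) also gives

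$$
TV(A(t,\cdot))\le C+C\int_0^t\|\bar r_x(s)\|_1\,ds.
$$

Put $m(t)=\|r_x(t)\|_1=TV(r(t,X_t(\cdot)))$ and $M=\max_{[0,T]}m<\infty$. The fraction in (6) is a Lipschitz function of $(r_0,A)\in[0,1]\times[-C,C]$. Therefore

$$
m(t)\le C+C\int_0^t\|\bar r_x(s)\|_1\,ds\le C+C\int_0^tm(s)\,ds+C\varepsilon M.
$$

The last step holds because $\bar r_x=Jr_x$, and the values of $Jr_x$ up to time $t$ involve $r_x$ only up to time $\min(t+\varepsilon,T)$.

Grönwall's lemma gives $M\le C_1(1+\varepsilon M)$. Thus $M\le2C_1$ when $\varepsilon\le1/(2C_1)$. Finally, $\|\bar r_x(t)\|_1\le M$. ∎

From now on $\varepsilon$ is this small. In particular, $\|\beta(t)\|_{W^{1,1}}\le C$ and $\|w(t)\|_1\le C$.

**Lemma 3.** *The total density satisfies:*

- **(a)** $\|\sigma(t)\|_{H^1}\le Ct^{-3/4}$ *for* $0<t\le T$;
- **(b)** $\int_0^Tt^2\,\|\log(\sigma(t)/2)\|_\infty^2\,dt\le C$;
- **(c)** *under (H1),* $\int_0^T\|\sigma_x(t)\|_1^2\,dt\le C$.

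*Proof.* (a) By Parseval's identity,

$$
\|G_t\|_{H^1}^2=\sum_{k\in\mathbb Z}(1+4\pi^2k^2)e^{-8\pi^2k^2t}\le Ct^{-3/2}\qquad(0<t\le T).
$$

Hence $\|G_t*f\|_{H^1}\le Ct^{-3/4}\|f\|_1$. Also $\|(\beta\sigma)_x\|_1\le C\|\sigma\|_{H^1}$. Duhamel's formula for (3) therefore gives

$$
\|\sigma(t)\|_{H^1}\le Ct^{-3/4}+C\int_0^t(t-s)^{-3/4}\|\sigma(s)\|_{H^1}\,ds.
$$

The integral $\int_0^t(t-s)^{-3/4}s^{-3/4}ds$ is a constant multiple of $t^{-1/2}$. So the finite number $N=\sup_{0<t\le\tau}t^{3/4}\|\sigma(t)\|_{H^1}$ satisfies $N\le C+C\tau^{1/4}N$. A small $\tau$, independent of $\varepsilon$, gives (a) on $(0,\tau]$.

This bound depends on the initial value of $\sigma$ only through its mass, which is conserved. For $t>\tau$, apply the same argument starting at time $t-\tau$.

(b) Let $p=\log(\sigma/2)$. Since $\int\sigma=2$, the function $p(t,\cdot)$ has a zero, so $\|p\|_\infty\le\|p_x\|_2$. By (3),

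$$
\frac{d}{dt}\int p=\int(p_x^2+\beta p_x)\ge\tfrac12\|p_x\|_2^2-C\ge\tfrac12\|p\|_\infty^2-C.
$$

Consequently,

$$
\frac{d}{dt}\Big(t^2\int p\Big)\ge\tfrac12t^2\|p\|_\infty^2-2t\|p\|_\infty-C\ge\tfrac14t^2\|p\|_\infty^2-C.
$$

Integrate over $[0,T]$, and use $\int p(T)\le0$, which follows from Jensen's inequality.

(c) By Cauchy–Schwarz, $\|\sigma_x\|_1^2\le2\int\sigma_x^2/\sigma$. Hence

$$
\frac{d}{dt}\int\sigma\log\sigma=-\int\frac{\sigma_x^2}{\sigma}-\int\beta\sigma_x\le-\tfrac14\|\sigma_x\|_1^2+C.
$$

Integrate in time, using (H1) and $\sigma\log\sigma\ge-1$. ∎

## 4. Passage to the limit

We now restore the index $\varepsilon$. The term $w^\varepsilon$ in (5) contains products of bounded functions with derivatives that are only bounded in $L^1$. Its antisymmetric form is what makes it disappear. Let $Y=L^1(0,T;C(\mathbb T))$.

**Lemma 4.** *If $\psi^\varepsilon\to\psi$ in $Y$ along a sequence $\varepsilon\to0$, then $\int_Q\psi^\varepsilon w^\varepsilon\to0$.*

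*Proof.* Let $\chi\in C^\infty(Q)$. Since $J$ is symmetric and commutes with $\partial_x$,

$$
\int_Q\chi\,w^\varepsilon=\int_Q\big(J(\chi r^\varepsilon)-\chi\,Jr^\varepsilon\big)\,r^\varepsilon_x .
$$

At a point $z$, the bracket equals $\int_Q\theta_\varepsilon(z-z')(\chi(z')-\chi(z))\,r^\varepsilon(z')\,dz'$. Its absolute value is at most $\varepsilon\operatorname{Lip}\chi$. By Lemma 2,

$$
\Big|\int_Q\psi^\varepsilon w^\varepsilon\Big|\le C\|\psi^\varepsilon-\chi\|_Y+C\varepsilon\operatorname{Lip}\chi .
$$

Let $\varepsilon\to0$, and then let $\chi\to\psi$ in $Y$. ∎

### Proof of the Theorem

**Compactness.** Put $\rho_1^\varepsilon=r^\varepsilon\sigma^\varepsilon$ and $\rho_2^\varepsilon=(1-r^\varepsilon)\sigma^\varepsilon$. These functions are nonnegative, have mass at most $2$, and satisfy $\rho_i^\varepsilon(0)\to\rho_{i,0}$ in $L^1$. By Lemmas 2 and 3(a),

$$
\|\rho_i^\varepsilon(t)\|_{BV}\le C\|\sigma^\varepsilon(t)\|_{W^{1,1}}\le Ct^{-3/4}. \tag{8}
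$$

The same lemmas, applied to (5) and to the difference of (3) and (5), give

$$
\Big|\frac{d}{dt}\int\rho_i^\varepsilon\,\phi\Big|\le Ct^{-3/4}\|\phi\|_{C^1}\qquad\text{for }\phi\in C^1(\mathbb T).
$$

The right side is integrable on $(0,T)$. Apply the Arzelà–Ascoli theorem for a countable dense set of functions $\phi$. Along a sequence $\varepsilon\to0$, we obtain $\rho_i^\varepsilon(t)\to\rho_i(t)$ weakly-$*$ as measures for every $t\in[0,T]$. The limit curves are nonnegative and weak-$*$ continuous, and $\rho_i(0)=\rho_{i,0}$. Put $\sigma=\rho_1+\rho_2$.

The embeddings $BV\subset L^1$ and $H^1\subset C(\mathbb T)$ are compact. So, for every $t>0$ and along the same sequence,

$$
\rho_i^\varepsilon(t)\to\rho_i(t)\ \text{ in }L^1(\mathbb T),\qquad\sigma^\varepsilon(t)\to\sigma(t)\ \text{ uniformly}. \tag{9}
$$

By dominated convergence, $\rho_i^\varepsilon\to\rho_i$ in $L^1(Q)$ and $\sigma^\varepsilon\to\sigma$ in $Y$. Since $t^{-3/4}\in L^{5/4}(0,T)$, Lemma 3(a) also gives

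$$
\sigma^\varepsilon\rightharpoonup\sigma,\qquad\sigma_x^\varepsilon\rightharpoonup\sigma_x\qquad\text{weakly in }L^{5/4}(Q). \tag{10}
$$

In particular, $\sigma\in L^1(0,T;W^{1,1})$.

By Lemma 3(b) and Fatou's lemma, $\liminf_\varepsilon\|\log(\sigma^\varepsilon(t)/2)\|_\infty<\infty$ for almost every $t$. For such $t$, (9) shows that $\min\sigma(t)>0$ and that $r^\varepsilon(t)\to r(t):=\rho_1(t)/\sigma(t)$ in $L^1(\mathbb T)$. Since $0\le r^\varepsilon\le1$ and $\bar r^\varepsilon=J(r^\varepsilon-r)+Jr$, it follows that

$$
r^\varepsilon\to r,\qquad\bar r^\varepsilon\to r\qquad\text{strongly in }L^5(Q). \tag{11}
$$

**The equations.** Test (3) and (5) with $\varphi\in C_c^\infty([0,T)\times\mathbb T)$. By (H3) and (H4), the coefficients $(V_i^\varepsilon)'$ and $(U^\varepsilon)''$ converge uniformly. The exponents in (10) and (11) are conjugate, so the fluxes converge weakly in $L^1(Q)$. For the same reason, Hölder's inequality gives

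$$
r^\varepsilon(\bar r^\varepsilon-r^\varepsilon)\,\big(\sigma^\varepsilon(U^\varepsilon)'\big)_x\to0\qquad\text{in }L^1(Q).
$$

The last term of (5) tends to zero by Lemma 4, applied with $\psi^\varepsilon=\varphi\,\sigma^\varepsilon(U^\varepsilon)'$. We obtain, in weak form and with initial data $\rho_{1,0}$ and $\sigma_0$,

$$
\partial_t\rho_1=(r\sigma_x+\rho_1V_1')_x,\qquad
\partial_t\sigma=(\sigma_x+\rho_1V_1'+\rho_2V_2')_x .
$$

Since $r\sigma_x=\rho_1(\log\sigma)_x$, the first equation is (1) for $i=1$. Subtracting it from the second gives (1) for $i=2$. Test functions depending only on $t$, together with weak-$*$ continuity, show that $\int\rho_i(t)=1$ for every $t$. Thus $(\rho_1,\rho_2)$ is a weak solution.

**Regularity.** The $BV$ norm is lower semicontinuous under $L^1$ convergence, so (8) and (9) give (2). Under (H1), Fatou's lemma, the first inequality in (8), and Lemma 3(c) give

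$$
\int_0^T\|\rho_i(t)\|_{BV}^2\,dt\le C\liminf_{\varepsilon\to0}\int_0^T\big(2+\|\sigma_x^\varepsilon(t)\|_1\big)^2\,dt<\infty .
$$

This completes the proof. ∎

**Remark 1 (propagation of total mixing).** Under (H2), $r_0$ takes its values in a compact subinterval of $(0,1)$. By (6) and the bound $|A|\le C$, all the functions $r^\varepsilon$ take values in one fixed compact subinterval of $(0,1)$. Lemma 2 then gives $\log(\rho_1/\rho_2)\in L^\infty(0,T;BV)$. So the proof also recovers the propagation of total mixing shown in [1].

**Remark 2 (uniqueness).** Like [1], the Theorem makes no uniqueness claim. Weak solutions of systems of this type can be non-unique [12, 13], and we do not claim that our solution coincides with a vanishing viscosity limit.

## References

1. A. R. Mészáros and G. Parker, *On a cross-diffusion system with independent drifts and no self-diffusion: the existence of totally mixed solutions*, arXiv:2504.18484 (2025).
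2. C. Elbar and F. Santambrogio, *A cross-diffusion system with independent drifts and fast diffusion*, arXiv:2510.07937 (2025).
3. A. R. Mészáros and G. Parker, *Existence theory for a cross-diffusion system with independent drifts: mixing dynamics*, arXiv:2603.18770 (2026).
4. J. Skrzeczkowski, *Global solutions to cross-diffusion systems with independent advections in one dimension*, arXiv:2603.20153 (2026).
5. M. Laborde, *On cross-diffusion systems for two populations subject to a common congestion effect*, arXiv:1709.09109 (2017).
6. J. A. Carrillo, S. Fagioli, F. Santambrogio and M. Schmidtchen, *Splitting schemes and segregation in reaction cross-diffusion systems*, SIAM J. Math. Anal. 50 (2018).
7. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934), 193–248.
8. H. S. Bhat and R. C. Fetecau, *A Hamiltonian regularization of the Burgers equation*, J. Nonlinear Sci. 16 (2006), 615–638.
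9. G. Norgard and K. Mohseni, *On the convergence of the convectively filtered Burgers equation to the entropy solution of the inviscid Burgers equation*, arXiv:0805.2176 (2008).
10. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
11. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.
12. C. Elbar and G. Parker, *Interfaces and non-uniqueness in a cross-diffusion system with independent drifts*, arXiv:2606.25781 (2026).
13. J. A. Carrillo, A. Jüngel, J. Skrzeczkowski and Y. Yao, *Non-uniqueness of weak solutions to cross-diffusion systems with advection*, arXiv:2606.25783 (2026).
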